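\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of the Arbieto--Morales--Santiago theorem]
      {Lyapunov stable sets of generic flows: a short proof of the Arbieto--Morales--Santiago theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
Arbieto, Morales and Santiago proved that if the periodic orbits of different indices of a $C^1$-generic vector field stay apart, then finitely many sinks and sectional-hyperbolic transitive Lyapunov stable sets attract a residual set of points. We give a short proof from the classical perturbation lemmas and Liao's results on periodic orbits. Finiteness comes from an elementary remark: a shortest segment from a point to a hyperbolic attractor is orthogonal to the unstable manifold at its foot.
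\end{abstract}

\maketitle

\section{Introduction}

\noindent
A basic question about a $C^1$-generic dynamical system is where its typical orbits go. Ma\~n\'e \cite{ma} showed that a generic surface diffeomorphism with finitely many sinks and sources is Axiom A, so most of its orbits tend to one of finitely many hyperbolic attractors. For flows, the Lorenz attractor forces a weaker notion of hyperbolicity. Morales and Pacifico \cite{mp3} found the three-dimensional analogue of Ma\~n\'e's result, and Metzger and Morales \cite{mm} introduced sectional-hyperbolicity for higher dimensions. There the natural hypothesis is that periodic orbits of different indices stay apart \cite{am}. Under this hypothesis, Arbieto, Morales and Santiago \cite{ams} proved the theorem stated below.

Their proof adapts the theory of robustly transitive singular sets \cite{lgw}, \cite{mm}, \cite{zgw} to limit sets. It also uses the Gan--Wen theorem on nonsingular star flows \cite{gw} and an extension of Morales' bound on the number of attractors \cite{mo} (see also \cite{lo}). A second proof, valid for all generic star flows, follows from the work of Shi, Gan and Wen \cite{sgw} and of Pacifico, Yang and Yang \cite{pyy1}, \cite{pyy2}. It goes through the connecting lemma for pseudo-orbits, Liao's shadowing lemma and entropy theory.

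Here we prove the theorem of \cite{ams} without any of these results. We do not recover its extension to all generic star flows. We begin with the definitions.

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq3$, and let $X_t$ be the flow of a $C^1$ vector field $X$ on $M$. A property is {\em generic} if it holds on a residual set of fields for the $C^1$ topology. {\em Closed orbits} are singularities and periodic orbits. The {\em (Morse) index} of a hyperbolic closed orbit is the dimension of its contracting bundle, and a {\em sink} is an attracting hyperbolic closed orbit. We write $P_j$ for the closure of the union of the hyperbolic periodic orbits of index $j$. That no point is {\em accumulated by hyperbolic periodic orbits of different indices} means that $P_0,\dots,P_{n-1}$ are pairwise disjoint \cite{am}. We call $X$ a {\em star flow} if all closed orbits of all fields near $X$ are hyperbolic.

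Let $\Lambda$ be a compact invariant set. It is {\em transitive} if it is the $\omega$-limit set $\omega(p)$ of one of its points. It is {\em Lyapunov stable} if each of its neighborhoods contains the forward orbit of some smaller neighborhood. Its {\em basin} is $\{x:\omega(x)\subset\Lambda\}$. Write $m(L)=\|L^{-1}\|^{-1}$. Then $\Lambda$ is {\em sectional-hyperbolic} if its singularities are hyperbolic and there are a continuous invariant splitting $T_\Lambda M=E\oplus F$, with $\dim F\geq2$, and $C,\lambda>0$ such that, at every point and for all $t\geq0$,
$$
\|DX_t|E\|\leq Ce^{-\lambda t},\qquad
\frac{\|DX_t|E\|}{m(DX_t|F)}\leq Ce^{-\lambda t},\qquad
m(\wedge^2DX_t|F)\geq C^{-1}e^{\lambda t}.
$$
The last inequality gives exponential expansion of area on every plane in $F$.

\begin{main}[\cite{ams}]
Let $X$ be a $C^1$-generic vector field such that no point is accumulated by hyperbolic periodic orbits of different indices. Then $X$ has only finitely many transitive Lyapunov stable sets, each of them is a sink or is sectional-hyperbolic, and the union of their basins contains a residual subset of $M$.
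\end{main}

The proof has three parts. A linear computation along one passage near a singularity shows that it is Lorenz-like for $X$ or for $-X$. The center-unstable bundle then extends continuously to the Lorenz-like singularities, and sectional-hyperbolicity can be read off the ergodic measures. Finally, two nearest-point arguments give finiteness.

Several ideas are borrowed. The statements of Lemmas \ref{sing} and \ref{tangent} are essentially known, and the use of homoclinic loops and limits of flow directions comes from \cite{lgw}, \cite{zgw}, \cite{sgw}. Sectional-hyperbolicity is tested on ergodic measures in \cite{ar} and \cite{clyz}. The plan of proving finiteness by studying the closure of the union of the attractors is that of \cite{ams}. Our contribution is the short proof of Lemma \ref{sing} and the nearest-point arguments, which we have not seen used for this purpose. The latter replace the cross-section argument of \cite{ams} and the bound of \cite{mo}.

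\section{Proof}

\noindent
For a field $Y$ and a line $e\subset T_xM$, let
$$
\psi_t\colon T_xM/e\longrightarrow T_{Y_t(x)}M/DY_t(e)
$$
be the map induced by $DY_t$. We use the quotient norms and write $[u]$ for the class of $u$. When $e=\R Y(x)$, this is the linear Poincar\'e flow. Besides Franks' lemma \cite{fr} and standard hyperbolic and ergodic theory \cite{fh}, \cite{hps}, we quote five facts.

\begin{enumerate}
\item[(F1)] (Kupka--Smale; Pugh \cite{pu}.) The closed orbits of a generic field are hyperbolic, and they are dense in its nonwandering set.

\item[(F2)] (Connecting lemma \cite{ha}, \cite{wx}.) Let $z$ lie on no closed orbit of $X$, and let $\mathcal V$ be a neighborhood of $X$. There is $L>0$ such that, for every neighborhood $\Delta$ of $X_{[0,L]}(z)$, some neighborhood $B$ of $z$ has the following property. If $p,q\notin\Delta$, and the forward orbit of $p$ and the backward orbit of $q$ meet $B$, then $p$ flows to $q$ under some $Y\in\mathcal V$ equal to $X$ outside $\Delta$.

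\item[(F3)] (Morales--Pacifico \cite{mp}, a consequence of (F2).) For a generic field, $\omega(x)$ is Lyapunov stable for all $x$ in a residual subset of $M$.

\item[(F4)] (Ergodic closing lemma \cite{ma}, \cite{we}.) An ergodic probability of $X$ that is not carried by a singularity is a weak limit of the invariant probabilities of hyperbolic periodic orbits of fields tending to $X$.

\item[(F5)] (Liao \cite{li1}, \cite{li2}; see \cite[Lemma 2.1, Theorem 3.3]{sgw}.) A star flow has finitely many periodic orbits of index $0$ or $n-1$. It also has a neighborhood $\cU$ and constants $C,\eta,T>0$ such that, at every point $x$ of period $\pi\geq T$ for some $Y\in\cU$, the hyperbolic splitting $N^s\oplus N^u$ of $\psi_t$ satisfies
\begin{equation}\label{dom}
\|\psi_t|N^s_x\|\leq Ce^{-\eta t}\,m(\psi_t|N^u_x)\qquad(t\geq0),
\end{equation}
\begin{equation}\label{per}
\prod_{k=0}^{\lfloor\pi/T\rfloor-1}\|\psi_T|N^s_{Y_{kT}(x)}\|\leq e^{-\eta\pi},\qquad
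\prod_{k=0}^{\lfloor\pi/T\rfloor-1}m(\psi_T|N^u_{Y_{kT}(x)})\geq e^{\eta\pi}.
\end{equation}
\end{enumerate}

The boundary of an open set is nowhere dense. Hence, among countably many open properties, a generic field has every one that holds for some sequence of fields tending to it. We apply this to the following properties of $Y$, and of $-Y$, where all the sets range over countable bases:
\begin{enumerate}
\item[(a)] some hyperbolic periodic orbit of index $j$ meets $V$;
\item[(b)] the probability of some hyperbolic periodic orbit lies in a given weakly open set;
\item[(c)] some orbit in the unstable manifold of a hyperbolic singularity lying in $W$ visits $U$ and later $V$.
\end{enumerate}
From now on $X$ is generic in these senses and the sets $P_j$ are pairwise disjoint. By (b), the periodic orbits in (F4) can be taken to be orbits of $X$. The first lemma is from \cite{am}.

\begin{lemma}\label{star}
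$X$ is a star flow. There are disjoint open sets $U_j\supset P_j$ such that every periodic orbit of index $j$ of every field near $X$ lies in $U_j$.
\end{lemma}

\begin{proof}
Choose disjoint open sets $U_j\supset P_j$, and cover $M\setminus U_j$ by finitely many basic open sets that miss $P_j$. By (a), the hyperbolic periodic orbits of index $j$ of nearby fields miss these sets too, so they lie in $U_j$. By Franks' lemma, a nonhyperbolic periodic orbit of a nearby field could be made hyperbolic with either of two indices. It would then lie in two of the $U_j$, which is impossible. Hyperbolicity of all singularities is an open condition.
\end{proof}

Fix an open neighborhood $\cU$ of $X$ on which Lemma \ref{star} and (F5) hold. Only finitely many periodic orbits of $X$ have period below $T$, so we may adjust $C$ and $\eta$ to make (\ref{dom}) hold on them too.

Write $y\prec w$ if $X_{t_k}(y_k)\to w$ for some $y_k\to y$ and $t_k>0$. The next lemma is in the spirit of \cite{mp}.

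\begin{lemma}\label{connect}
Let $\sigma$ be a singularity, $y\in W^u(\sigma)\setminus\{\sigma\}$ and $y\prec w$. For all neighborhoods $U$ of $y$ and $V$ of $w$, some orbit in $W^u(\sigma)$ visits $U$ and later $V$.
\end{lemma}

\begin{proof}
We may assume that $U,V$ are basic and that $w\notin X_{[0,\infty)}(y)$. Take $p=X_{-\epsilon}(y)\in U$ with $\epsilon>0$. Apply (F2) at $y$, with $q=X_{t_k}(y_k)$ for large $k$, and with the closure of $\Delta$ missing $\sigma$, $w$ and the backward orbit of $p$. We obtain fields arbitrarily near $X$ for which $p\in W^u(\sigma)$ and $p$ flows to $V$. Now use (c), with $\sigma$ the only singularity of $X$ in $W$.
\end{proof}

Fix $1\leq i\leq n-2$ and put $P=P_i$. Call a pair $(x,e)$ {\em dominated} for $Y$ if $T_xM/e=N^s\oplus N^u$, where $\dim N^s=i$ and the iterates of this splitting satisfy (\ref{dom}) along the whole orbit. This condition is closed in $(Y,x,e)$, since (\ref{dom}) passes to limit subspaces and forces them to be transverse. It implies that
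\begin{equation}\label{compare}
\lim_{t\to-\infty}\frac{|\psi_tw|}{|\psi_tw'|}=0\qquad\text{whenever } w\in N^u,\ w'\notin N^u,
\end{equation}
and likewise for $N^s$ as $t\to+\infty$. Of two distinct subspaces of the same dimension, each has a vector outside the other. So the splitting is unique, whatever the constants, and it depends continuously on $(Y,x,e)$. By compactness its angle is bounded below.

In particular, $(x,\R X(x))$ is dominated for every regular $x\in P$. Let $G^s_x,G^u_x\subset T_xM$ be the preimages of $N^s_x,N^u_x$. They form continuous invariant bundles over the regular part of $P$.

Now let $\sigma\in P$ be a singularity, necessarily a saddle. We work in a chart centered at $\sigma$. The real parts of the eigenvalues of $A=DX(\sigma)$ are
$$
\lambda_1\leq\dots\leq\lambda_s<0<\lambda_{s+1}\leq\dots\leq\lambda_n .
$$
Let $E^s,E^u$ be the stable and unstable spaces. Let $E^{ss}$, $E^{cu}$, $E^{cs}$, $E^{uu}$ be the spectral subspaces for the real parts $<\lambda_s$, $\geq\lambda_s$, $\leq\lambda_{s+1}$, $>\lambda_{s+1}$, respectively. Let $W^{ss}(\sigma)$ and $W^{uu}(\sigma)$ be the invariant manifolds tangent to $E^{ss}$ and $E^{uu}$; they may reduce to $\{\sigma\}$. We give the chart an adapted Euclidean norm, in which the spectral subspaces for different real parts are orthogonal.

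\begin{lemma}\label{loop}
There are $a\in E^s\setminus E^{ss}$, $b\in E^u\setminus E^{uu}$ and fields $Y^\tau\to Y$ in $\cU$ (as $\tau\to\infty$) with the following properties. The field $Y$ equals $A$ near $\sigma$. The field $Y^\tau$ equals $A$ near the arc
$$
z(t)=e^{tA}a+e^{(t-\tau)A}b,\qquad 0\leq t\leq\tau,
$$
and this arc lies on a periodic orbit of $Y^\tau$ of index $i$ and period $\tau+O(1)$. If $P\cap W^{ss}(\sigma)\neq\{\sigma\}$, one can take $a\in E^{ss}\setminus\{0\}$ instead.
\end{lemma}

\begin{proof}
We use an elementary way of closing a gap. Let $Z_k\to Z$, let $q=Z_L(p)$ lie on no closed orbit of $Z$, and let $p_k\to p$ and $q_k\to q$. Interpolate with a fixed bump function between the $Z_k$-orbits of $p_k$ and $q_k$. This makes $p_k$ flow to $q_k$ in time $L$, by perturbations that tend to $0$ in the $C^1$ topology and are supported in any prescribed neighborhood of $Z_{L/2}(p)$.

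Periodic orbits that accumulate on $\sigma$ also accumulate on $W^s(\sigma)\setminus\{\sigma\}$ and on $W^u(\sigma)\setminus\{\sigma\}$. So we can choose $x\neq\sigma$ in $P\cap W^s(\sigma)$, and in $W^{ss}(\sigma)$ for the last assertion. Periodic orbits approaching $x$ accumulate on $\sigma$, hence on some $y\in W^u(\sigma)\setminus\{\sigma\}$, and $y\prec x$. By Lemma \ref{connect}, $W^u(\sigma)$ accumulates on $x$. Apply (F2) at $x$, with $q$ far along the forward orbit of $x$ and $p$ in a small local unstable manifold of $\sigma$. Take the closure of $\Delta$ disjoint from this manifold and from the forward orbit of $q$. We get $Z\in\cU$, equal to $X$ near $\sigma$, with a homoclinic orbit through $p$ and $q$ that ends with the forward $X$-orbit of $q$.

Let $\chi$ be a bump function equal to $1$ near $0$. The fields $Z^r=Z+\chi(\cdot/r)(A-Z)$ equal $A$ near $\sigma$ and tend to $Z$ as $r\to0$. Local stable, strong stable and unstable manifolds vary continuously with the field. So for $Z^r$ there are points $p_r\to p$ in $W^u(\sigma)\setminus W^{uu}(\sigma)$ and $q_r\to q$ in $W^s(\sigma)\setminus W^{ss}(\sigma)$, all in the local manifolds. For the last assertion take $q_r\in W^{ss}(\sigma)$ instead. Closing the gap for small $r$ gives $Y\in\cU$, equal to $A$ near $\sigma$, with a homoclinic orbit. This orbit leaves $\sigma$ through a point $b$ and returns through a point $a$, both of the required kind and as close to $\sigma$ as we like.

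Finally, $z(\tau)\to b$ and $z(0)\to a$, so closing the gap once more gives $Y^\tau$. Its periodic orbit meets $U_i$, so it has index $i$ by Lemma \ref{star}.
\end{proof}

Call $\sigma$ {\em positive} (or Lorenz-like) if
$$
s=i+1,\qquad\lambda_{s-1}<\lambda_s,\qquad\lambda_s+\lambda_{s+1}>0,\qquad P\cap W^{ss}(\sigma)=\{\sigma\}.
$$
Call it {\em negative} if it is positive for $-X$, with $n-1-i$ in place of $i$. In that case $\dim E^{uu}=n-1-i\geq1$ and $P\cap W^{uu}(\sigma)=\{\sigma\}$.

\begin{lemma}\label{sing}
Every singularity $\sigma\in P$ is positive or negative.
\end{lemma}

\begin{proof}
Take the orbits of Lemma \ref{loop} with $a\notin E^{ss}$. By (\ref{per}), at $z(0)$ we have $m(\psi_\tau|N^u)\geq e^{\eta\tau-O(1)}$. So a subspace on which $\|\psi_\tau\|\leq e^{o(\tau)}$ meets $N^u$ trivially and has dimension at most $i$.

The flow direction at $z(0)$ is $Aa+b_\tau$, where $b_\tau=e^{-\tau A}Ab\in E^u$ has length $e^{-\lambda_{s+1}\tau+o(\tau)}$. For a unit vector $u\in E^s$ we therefore have, with $c>0$ independent of $u$ and $\tau$,
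$$
|[u]|\geq c|b_\tau|,\qquad |[u]|=1\ \text{ if }u\perp Aa,\qquad
|\psi_\tau[u]|\leq e^{\lambda_s\tau+o(\tau)} .
$$
The subspace $[E^s\cap(Aa)^\perp]$ shows that $i\geq s-1$. If $\lambda_s+\lambda_{s+1}\leq0$, the subspace $[E^s]$ shows that $i\geq s$. Reversing time gives $i\leq s$, and $i\leq s-1$ if $\lambda_s+\lambda_{s+1}\geq0$. Hence $\lambda_s+\lambda_{s+1}\neq0$. Replacing $X$ by $-X$ if necessary, we assume that $\lambda_s+\lambda_{s+1}>0$, and then $s=i+1$.

Now take either kind of $a$ in Lemma \ref{loop}. Choose $t_\tau$ so that the stable and unstable components of the velocity $Az(t_\tau)$ have equal length. Then $z(t_\tau)\to\sigma$. Along a subsequence the flow lines at $z(t_\tau)$ tend to $e=\R(a'+b')$, with unit vectors $a'\in E^s$ and $b'\in E^u$, and $a'\in E^{ss}$ if $a\in E^{ss}$. The pair $(\sigma,e)$ is dominated for $Y$, with $\dim N^s=s-1$ and $\dim N^u=n-s$.

The quotient of $T_\sigma M/e$ by $[E^s]$ is $E^u/\R b'$, which is expanded. So the vectors with bounded forward $\psi$-orbit are exactly those of $[E^s]$. Likewise, those with bounded backward orbit form $[E^u]$. Since $\dim[E^u]=\dim N^u$, (\ref{compare}) forces $N^u=[E^u]$. In particular,
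$$
0\neq[a']=-[b']\in N^u .
$$
By (\ref{dom}), every $w\in N^s$ satisfies $|\psi_tw|=O(e^{-\eta t}|e^{tA}a'|)$ as $t\to+\infty$. Thus $w=[u]$ with $u\in E^s$. Since the line $e^{tA}e$ approaches $E^u$, we have $|\psi_tw|\sim|e^{tA}u|$, and so $u\in E^{ss}$. This proves $N^s\subset[E^{ss}]$. As $\dim E^{ss}\leq s-1=\dim N^s$, we get $N^s=[E^{ss}]$ and $\lambda_{s-1}<\lambda_s$.

It also follows that $a'\notin E^{ss}$. So $a$ cannot be taken in $E^{ss}$, and Lemma \ref{loop} gives $P\cap W^{ss}(\sigma)=\{\sigma\}$.
\end{proof}

\begin{lemma}\label{tangent}
Let $x\to\sigma$ through regular points of $P$.
\begin{enumerate}
\item[(i)] If $\sigma$ is positive, then $\dist(x,E^{cu})=o(|x|)$, $G^u_x\to E^{cu}$, and every limit of $G^s_x$ contains $E^{ss}$.
\item[(ii)] If $\sigma$ is negative, then $\dist(x,E^{cs})=o(|x|)$, and every limit of $G^u_x$ contains $E^{uu}$.
\end{enumerate}
\end{lemma}

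\begin{proof}
By time reversal it suffices to prove (i). The limits of the lines $\R x$ form a closed $e^{tA}$-invariant set of lines. Suppose that one of them is not in $E^{cu}$. Letting $t\to-\infty$, we find one in $E^{ss}$. So $P$ has points arbitrarily near $\sigma$ in the cone $\{|x^{cu}|\leq|x^{ss}|\}$. In a small ball, the backward flow preserves this cone and expands $|x^{ss}|$ on it, so these points flow backward to the boundary of the ball. A limit of the exit points is a point of $P\setminus\{\sigma\}$ whose forward orbit stays in the ball and in the cone. It therefore lies in $W^{ss}(\sigma)$, a contradiction.

Thus $\dist(x,E^{cu})=o(|x|)$. Since $X(x)=Ax+o(|x|)$, every limit $e$ of the lines $\R X(x)$ lies in $E^{cu}$. For such $e$, the splitting $[E^{ss}]\oplus[E^{cu}]$ is dominated and $\dim[E^{ss}]=i$. By uniqueness it is the limit of $N^s_x\oplus N^u_x$.
\end{proof}

\begin{lemma}\label{sect}
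A compact invariant set $K\subset P$ whose singularities are all positive is sectional-hyperbolic, with $F=G^u$ at its regular points. If $K$ has no singularities, it is hyperbolic, and $G^u$ is tangent to the unstable manifolds of its orbits.
\end{lemma}

\begin{proof}
Put $F=G^u$ at regular points and $F=E^{cu}$ at singularities. By Lemma \ref{tangent}, $F$ is a continuous invariant bundle over $K$, of dimension $n-i\geq2$. Let $S_t=DX_t|F$, and let $Q_t$ be the map induced on $T_KM/F$. Given an ergodic probability $\mu$ on $K$, let $\kappa$ be the top Lyapunov exponent of $Q$, and let $\kappa_1\leq\kappa_2$ be the two lowest exponents of $S$. We claim that
\begin{equation}\label{exp}
\kappa<0,\qquad\kappa<\kappa_1,\qquad\kappa_1+\kappa_2>0 .
\end{equation}

If $\mu$ is carried by a singularity, the three exponents are $\lambda_{s-1},\lambda_s,\lambda_{s+1}$, and (\ref{exp}) holds by positivity. If $\mu$ is carried by a periodic orbit, (\ref{exp}) is clear. Otherwise, by (F4), $\mu$ is a limit of periodic probabilities $\mu_k$ of $X$ with periods tending to infinity. Their orbits eventually meet $U_i$, so they lie in $P$. Taking logarithms in (\ref{per}) and integrating gives
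$$
\int\log\|\psi_T|N^s\|\,d\mu_k\leq-\eta T,\qquad\int\log m(\psi_T|N^u)\,d\mu_k\geq\eta T .
$$
The integrands are bounded and continuous on the regular part of $P$, which has full $\mu$-measure. So the inequalities hold for $\mu$, whose exponents are therefore negative on $N^s$ and positive on $N^u$. Now $Q$ is boundedly conjugate to $\psi|N^s$. The exponents of $S$ are those of $F/\R X=N^u$, together with that of the flow direction, which is $0$ by recurrence. Hence $\kappa<0=\kappa_1<\kappa_2$, proving (\ref{exp}).

A continuous subadditive cocycle on a compact set, with negative growth rate for every ergodic probability, is bounded above by $C-\lambda t$ for some $C,\lambda>0$ \cite{sc}. By (\ref{exp}), the three quantities
$$
\|Q_t\|,\qquad\|Q_t\|\,\|S_t^{-1}\|,\qquad\|\wedge^2S_t^{-1}\|
$$
thus decay exponentially, uniformly on $K$. The continuous complements of $F$ form an affine space over the continuous sections of $\operatorname{Hom}(T_KM/F,F)$. By the second estimate, pulling back by $DX_t$ contracts this space for large $t$. The fixed point $E$ is unique, hence invariant under the whole flow, and $DX_t|E$ is boundedly conjugate to $Q_t$. The three estimates now say that $E\oplus F$ is sectional-hyperbolic.

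Without singularities $|X|$ is bounded below, so area expansion makes $F/\R X$ uniformly expanded. The same fixed-point argument then gives an expanded complement of $\R X$ in $F$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\mathcal L$ be the family of Lyapunov stable $\omega$-limit sets. It contains every transitive Lyapunov stable set, and by (F3) the basins of its members cover a residual set. We show that $\mathcal L$ is finite and that its members are transitive and are sinks or sectional-hyperbolic.

Two facts follow directly from Lyapunov stability. First, a member of $\mathcal L$ contains every point whose backward orbit accumulates on it. Second, it contains every $\omega$-limit set that meets it, so distinct members are disjoint.

\smallskip
{\em Sectional-hyperbolicity.} A member that is a single closed orbit is a sink, and there are finitely many sinks by (F1) and (F5). Let $\Lambda=\omega(x)$ be any other member. It is connected and nonwandering, so by (F1) it lies in a single $P=P_i$. By (F5), $1\leq i\leq n-2$. Each singularity $\sigma\in\Lambda$ satisfies $W^u(\sigma)\subset\Lambda\subset P$, so it is not negative. By Lemmas \ref{sing} and \ref{sect}, $\Lambda$ is sectional-hyperbolic.

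\smallskip
{\em Transitivity.} Suppose that $\Lambda$ contains a singularity $\sigma$. Any two points of $\omega(x)$ are related by $\prec$, so Lemma \ref{connect} shows that $W^u(\sigma)\setminus\{\sigma\}$ is dense in $\Lambda$. Applied again, it shows that for any open sets $U,V$ meeting $\Lambda$, some orbit in $W^u(\sigma)\subset\Lambda$ visits $U$ and later $V$. By Baire's theorem, some forward orbit in $\Lambda$ is dense, and $\Lambda$ is transitive.

If $\Lambda$ has no singularities, it is hyperbolic and contains its unstable manifolds, so it has local product structure. Then $x$ lies in the stable manifold of some $p\in\Lambda$ \cite{fh}, and $\omega(p)=\omega(x)=\Lambda$.

\smallskip
{\em Finiteness.} Only finitely many members of $\mathcal L$ contain singularities. So it remains to prove, for each $1\leq i\leq n-2$, that the family $\mathcal A$ of nonsingular members contained in $P=P_i$ is finite. Through each point $x$ of $\Lambda\in\mathcal A$ passes an unstable manifold, contained in $\Lambda$ and tangent to $G^u_x$. Hence, in any smooth metric:
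\begin{itemize}
\item[$(*)$] if $x$ is a point of $\Lambda$ nearest to $y$, a shortest segment from $x$ to $y$ is orthogonal to $G^u_x$.
\end{itemize}
Let $K$ be the closure of the union of the members of $\mathcal A$.

Suppose that $K$ contains a negative singularity $\sigma$. In the Euclidean chart at $\sigma$, fix a unit vector $u\in E^{uu}$. For small $\epsilon>0$, choose $\Lambda\in\mathcal A$ at distance less than $\epsilon$ from $\sigma$, and let $x\in\Lambda$ be nearest to $y=\epsilon u$. Then $|y-x|<2\epsilon$ and $|x|<3\epsilon$. As $\epsilon\to0$, Lemma \ref{tangent}(ii) gives $\langle x,u\rangle=o(\epsilon)$ and $\dist(u,G^u_x)\to0$. The latter and $(*)$ give $\langle y-x,u\rangle=o(\epsilon)$. Adding, we get $\epsilon=\langle y,u\rangle=o(\epsilon)$, which is absurd.

By Lemmas \ref{sing} and \ref{sect}, $K$ therefore has a sectional-hyperbolic splitting $E\oplus F$. Take a continuous metric on $M$ in which $E\perp F$ over $K$, and fix $t$ with $\|DX_t|F^\perp\|<1/2$ on $K$. This inequality persists for a nearby smooth metric, which we now use. Let $\Lambda\neq\Lambda'$ belong to $\mathcal A$, and let $x\in\Lambda$ and $y\in\Lambda'$ realize their distance $\delta>0$. By $(*)$, $y=\exp_xv$ with $|v|=\delta$ and $v\perp F_x$. Since $\Lambda$ and $\Lambda'$ are invariant,
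$$
\delta\leq d(X_t(x),X_t(y))\leq|DX_tv|+o(\delta)\leq\delta/2+o(\delta),
$$
where $o(\delta)$ is uniform in $x$ and $v$. So $\delta$ is bounded below by a positive constant independent of $\Lambda$ and $\Lambda'$. As $M$ is compact, $\mathcal A$ is finite.
\end{proof}

\end{document}
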